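\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{facts}[thm]{Facts}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\tH}{\hat{\mathrm{H}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tExt}{\widehat{\mathrm{Ext}}{}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
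\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Universal deformation rings and tame defect groups]{Universal deformation rings and dihedral, semidihedral and quaternion defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a block of a finite group $G$ over an algebraically closed field $k$ of characteristic $2$, with a dihedral, semidihedral or generalized quaternion defect group $D$ of order $2^d\ge 8$. We give an explicit list of rings containing the universal deformation ring $R(G,V)$ of every $B$-module $V$ with stable endomorphism ring $k$. If $R(G,V)$ is finite over the Witt ring $W$, it is one of seven subquotient rings of $WD$. Otherwise $R(G,V)/2R(G,V)\cong k[[t]]$, and this happens for some $V$ if and only if $B$ has more than $2^{d-2}+3$ ordinary irreducible characters. This decides a question of Bleher and Chinburg for each tame block.
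\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper is about the universal deformation rings of mod $2$ representations in tame blocks of finite groups. We have three aims. The first is to extend Bleher's theorem \cite{dih} on certain blocks with dihedral defect groups to all tame blocks. The second is to find exactly which tame blocks satisfy the bound on deformation rings proposed in \cite{bc}. The third is to give a method for computing these rings which does not require a classification of the modules.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $W$ is its ring of Witt vectors, $F$ is the fraction field of $W$, and $G$ is a finite group. All modules are finitely generated. If a $kG$-module $V$ has stable endomorphism ring $\sEnd_{kG}(V)=k$, then it has a universal deformation ring $R(G,V)$ in the sense of Mazur \cite{maz}. This ring does not change when one removes projective summands from $V$ or applies the Heller operator $\Omega$ (see \cite[\S2]{bc}). We call an indecomposable module with stable endomorphism ring $k$ a \emph{stable brick}. Bleher and Chinburg posed the following questions in \cite{bc} and \cite{bc5}. By a subquotient ring we mean a quotient of a $W$-subalgebra.

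\begin{question}
\label{qu:main}
If $V$ is a stable brick in a block with defect group $D$, must $R(G,V)$ be a subquotient ring of $WD$?
\end{question}

\begin{question}
\label{qu:depth}
In the same situation, is $\dim R(G,V)-\mathrm{depth}\,R(G,V)$ smaller than the nilpotency class of $D$?
\end{question}

Cyclic and Klein four defect groups were treated in \cite{bc,klein}. In \cite{dih}, Bleher answered both questions positively for blocks with dihedral defect groups that are Morita equivalent to the principal block of a simple group. Question \ref{qu:main} also has a positive answer for dihedral blocks with one or two simple modules \cite{diloc,bls1,eisele} and for nilpotent blocks \cite{bcs}. For the remaining tame blocks, only particular stable bricks have been treated: certain modules for quaternion defect groups \cite{quat}, the maximally ordinary modules \cite{gendec}, and the modules whose \emph{ordinary} endomorphism ring is $k$ \cite{bls2}. In the other direction, Bleher \cite{large} found stable bricks with $R(G,V)\cong W[[t]]/(2f_V(t))$, for an undetermined power series $f_V$, when $G$ is $\mathrm{SL}_2(\mathbb{F}_q)$ with $q$ odd or the double cover of $A_7$. Similar examples for $p\ge5$ are due to de Smit and Rainone (see \cite{large}).

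Suppose $D$ is dihedral, semidihedral or generalized quaternion of order $2^d\ge 8$. Let $\sigma\in D$ have order $2^{d-1}$, and put
$$q_D(t)=\prod_{\psi}\,(t-\psi(\sigma))\in W[t],$$
where $\psi$ runs over the $2^{d-2}-1$ irreducible characters of $D$ of degree $2$. For dihedral $D$ this is the polynomial $p_d(t)$ of \cite{dih}.

\begin{thm}
\label{thm:main}
Let $p=2$, let $B$ be any block of $kG$ with defect group $D$ as above, and let $V$ be a $B$-module with stable endomorphism ring $k$. Then one of the following holds.
\begin{enumerate}
\item[i.] The ring $R(G,V)$ is a subquotient ring of $WD$, and it is isomorphic to one of
$$k,\qquad W,\qquad W[\Z/2],\qquad W[\Z/2\times\Z/2],$$
$$W[[t]]/(q_D),\qquad W[[t]]/(t\,q_D,\,2\,q_D),\qquad W[[t]]/(t^2,2t).$$
\item[ii.] We have $R(G,V)/2R(G,V)\cong k[[t]]$, and $R(G,V)$ is isomorphic to $W[[t]]/(f)$ or $W[[t]]/(tf,2f)$, where $f\in\{2^c,2^ct\}$ and $1\le c\le d$.
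\end{enumerate}
Case $(ii)$ occurs for some $V$ if and only if $B$ has more than $2^{d-2}+3$ ordinary irreducible characters.
\end{thm}

\begin{cor}
\label{cor:main}
Let $B$ be as in Theorem $\ref{thm:main}$. Question $\ref{qu:main}$ has a positive answer for $B$ if and only if $B$ has exactly $2^{d-2}+3$ ordinary irreducible characters. Question $\ref{qu:depth}$ always has a positive answer for $B$. If $D$ is generalized quaternion, then every $R(G,V)$ is a complete intersection.
\end{cor}

Thus the answer to Question \ref{qu:main} is positive for all dihedral blocks and negative for all non-nilpotent quaternion blocks. Both answers occur for non-nilpotent semidihedral blocks: it is positive for the principal block of $M_{10}$ and negative for those of $\mathrm{GL}_2(\mathbb{F}_3)$ and $M_{11}$. Each of the seven types of ring in (i) occurs in the papers cited above. We do not determine which of the rings in (ii) occur, and, unlike \cite{dih}, we do not list the modules $V$.

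The proof has four steps. We first show, for any prime and any block, that the characters of two different lifts of $V$ to characteristic zero differ by $\chi-\chi'$ with $\chi,\chi'$ irreducible (\S\ref{s:prelim}). We then bound the numbers of generators and relations of $R(G,V)$. This uses tameness (\S\ref{s:tame}) and a cohomology class of degree $4$ which is invertible away from at most two tubes of the stable Auslander--Reiten quiver (\S\ref{s:ext}). The count is analogous to the local-to-global presentations of Galois deformation rings \cite{bockle}. In \S\ref{s:udr} we find the relations, by means of a Herbrand quotient of period $4$ and the action of the obstruction class on a module in one of these tubes. Finally, in \S\ref{s:large} we decide when case (ii) occurs. Standard facts on the Klein four group and $A_4$ are collected in \S\ref{s:back}. Two ideas are taken from Bleher's work \cite{dih,gendec}: generalized decomposition numbers provide a coordinate on $R(G,V)$, and $3$-tubes account for its torsion.

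\section{Preliminaries: Lifts of stable bricks}
\label{s:prelim}

In this section $p$ is arbitrary. Let $V$ be a stable brick, let $R=R(G,V)$, let $U$ be the universal lift, and let $r=\dim\Ext^1(V,V)$. The valuation $v$ on $\overline F$ is normalized by $v(p)=1$. We write $\tExt$ for Tate cohomology. By Tate duality, $\tExt^n(M,N)$ is dual to $\tExt^{-1-n}(N,M)$ for $kG$-modules $M,N$. The pairing has the form $(a,b)\mapsto\tr(ab)$, where $\tr(ab)=\pm\tr(ba)$.

\subsection{Minimal complexes and obstructions}

Let $S$ be a complete local Noetherian ring with residue field $k$, and let $M,N$ be $SG$-modules which are free over $S$. Splitting off contractible summands from the standard Tate cochain complex of $\Hom_S(M,N)$ leaves a complex $K(M,N)$ of free $S$-modules whose differentials $\partial^n$ vanish modulo the maximal ideal. This complex is compatible with base change. The rank of $K^n(M,N)$ is $\dim\tExt^n(k\otimes M,k\otimes N)$.

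Write $R=W[[t_1,\dots,t_r]]/I$, and let $\m$ be the maximal ideal of $W[[t_1,\dots,t_r]]$. The obstruction to lifting $U$ modulo $\m I$ is a class $o\in\Ext^2(V,V)\otimes I/\m I$. By \cite[\S1.6]{maz} and \cite[Thm. 2.4]{bockle}, it induces an injection
\begin{equation}
\label{eq:obs}
(I/\m I)^*\hookrightarrow\Ext^2(V,V).
\end{equation}

\begin{lem}
\label{lem:complex}
Let $M,M'$ be lifts of $V$ over $S$, given by $\phi,\phi':R\to S$.
\begin{enumerate}
\item[i.] The entries of $\partial^0$ in $K(M,M')$ generate the same ideal as $(\phi-\phi')(R)$. The identity generates $\sEnd_{SG}(M)$ over $S$.
\item[ii.] For every $S$-module $J$, the group $\HH^1(G,\End_S(M)\otimes J)$ is isomorphic to the module $\mathrm{Der}_W(R,J)$ of continuous derivations.
\item[iii.] Let $Y$ be a $WG$-lattice, and lift the differentials of $K(U,R\otimes Y)$ to matrices $\tilde\partial^n$ over $W[[t_1,\dots,t_r]]$. For $n\ge1$, the product $\tilde\partial^{n+1}\tilde\partial^n$ modulo $\m I$ is, up to sign, multiplication by $o$ on $\Ext^n(V,Y/pY)$.
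\end{enumerate}
\end{lem}

\begin{proof}
An endomorphism of $V$ which factors through a projective module is a sum $\sum_g gag^{-1}$ with $a\in\End_k(V)$, so it lifts to a homomorphism between any two lifts. Since $K^0$ has rank one, $\partial^0$ vanishes modulo a proper ideal of $S$ exactly when the identity of $V$ lifts to a homomorphism $M\to M'$ modulo that ideal. This means that $\phi\equiv\phi'$ modulo the ideal, which gives (i).

The group in (ii) classifies lifts over the square-zero extension $S\oplus J$ together with an identification of their reduction with $M$. By (i), every automorphism of $M$ extends to such a lift. So this group is the set of deformations over $S\oplus J$ which reduce to that of $M$, and (ii) follows.

In (iii), two lifts of the differentials have homotopic squares. We may therefore use inhomogeneous cochains $h$, with the coboundary formula applied to linear maps $\tilde g$ lifting the action of $G$. Then
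$$(\tilde\partial^2h)(g_1,g_2,g_3,\dots)=(\tilde g_1\tilde g_2-\widetilde{g_1g_2})\,h(g_3,\dots),$$
which is the cup product with the obstruction cocycle.
\end{proof}

\subsection{Lifts to characteristic zero}

Let $\cL$ be the set of $\overline F$-points of $R[1/p]$. We regard $L\in\cL$ as a lift of $V$ over the ring of integers $\cO$ of a sufficiently large finite extension of $F$. Its character is denoted by $\chi_L$.

\begin{prop}
\label{prop:lifts}
\begin{enumerate}
\item[i.] If $L\in\cL$, then $a=v(|G|/\dim V)$ is positive and $\sEnd_{\cO G}(L)=\cO/p^a$. If $s\in Z(\cO G)$ acts stably on $L$ as $w\in\cO$, then $\chi_L(s)\equiv w\dim V \pmod{|G|}$.
\item[ii.] If $L\ne L'$ in $\cL$, then $\langle\chi_L-\chi_{L'},\chi_L-\chi_{L'}\rangle=2$.
\item[iii.] Suppose $|\cL|\ge2$. There are a Galois invariant character $\Theta$, a sign $\epsilon$, and a Galois stable set $\cX$ of irreducible characters with a common Brauer character, such that the $\chi_L$ are precisely the characters $\Theta+\epsilon\chi$ with $\chi\in\cX$.
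\item[iv.] The set $\cL$ is finite, and $R[1/p]$ is an \'etale $F$-algebra of dimension $|\cL|$.
\end{enumerate}
\end{prop}

\begin{proof}
The module $\sEnd_{\cO G}(L)$ is non-zero and generated by the identity. By Tate duality for lattices, the trace form is a perfect pairing on it with values in $\cO/|G|$. This proves (i).

The reduction of $\Hom_{\cO G}(L,L')$ embeds in $\End_{kG}(V)$. Its image contains the hyperplane of maps which factor through a projective module, and it contains the identity exactly when $L=L'$. Hence $\langle\chi_L,\chi_{L'}\rangle$ equals $\dim\End_{kG}(V)$ if $L=L'$, and is one less otherwise. This proves (ii).

Fix $L_0\in\cL$. Each $\chi_L-\chi_{L_0}$ with $L\neq L_0$ is a difference of two irreducible characters, and two distinct such differences have inner product $1$. So they all have the same positive part, or they all have the same negative part. Hence $\chi_L=\Theta+\epsilon\chi$, where $\Theta$ is the coefficientwise minimum or maximum of the $\chi_L$. Since $\mathrm{Gal}(\overline F/F)$ permutes the $\chi_L$, we obtain (iii), and $\cL$ is finite. The groups $\HH^1(G,\End_\cO(L))$ are torsion, so by Lemma \ref{lem:complex}(ii) the tangent spaces of $R[1/p]$ vanish. This proves (iv).
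\end{proof}

\section{Blocks with dihedral, semidihedral or quaternion defect groups}
\label{s:tame}

From now on $p=2$, and $B$ and $D$ are as in Theorem \ref{thm:main}. Fix a maximal Brauer pair, with fusion system $\cF$ on $D$. For $u\in D$, let $b_u$ be the associated block of $C_G(u)$. Let $z$ be the central involution of $D$. The height of a $B$-module $M$ is $\hgt(M)=v(\dim M)-v([G:D])\ge0$. Isomorphisms and direct sum decompositions of modules over $k$ are understood in the stable category.

\subsection{Fusion and ordinary characters}

The following results are due to Brauer \cite{brauer} and Olsson \cite{olsson}. The decomposition matrices are tabulated in \cite{erd} and \cite{gendec}.

\begin{facts}
\label{facts:tame}
\begin{enumerate}
\item[i.] The system $\cF$ is generated by inner automorphisms of $D$ and by automorphisms of Klein four subgroups and of quaternion subgroups of order $8$. The group $D$ has two, one or no classes of Klein four subgroups $E$, according as it is dihedral, semidihedral or quaternion. Different classes are not fused in $\cF$. We have $C_D(E)=E$ and $|\mathrm{Aut}_\cF(E)|=2e(E)$ with $e(E)\in\{1,3\}$.
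\item[ii.] The block $B$ is nilpotent if and only if it has one simple module. It has at least $2^{d-2}+3$ irreducible characters, with equality if and only if $b_z$ is nilpotent. If $D$ is dihedral, $b_z$ is nilpotent. If $D$ is quaternion, $b_z$ is nilpotent only when $B$ is.
\item[iii.] The block $b_\sigma$ has defect group $\langle\sigma\rangle$ and one irreducible Brauer character $\varphi$. Write $\delta_\chi$ for the generalized decomposition number $d^{\,\sigma}_{\chi\varphi}$. Suppose $B$ is not nilpotent, and let $\cX$ be a set of at least two irreducible characters of $B$ with a common Brauer character. Then $D$ is not quaternion of order $8$, and either
\begin{enumerate}
\item[(a)] $\cX$ consists of two characters of height $0$, with $\{\delta_\chi\}_{\chi\in\cX}=\{1,-1\}$, or
\item[(b)] $d\ge4$ and $\cX$ consists of characters of height $1$.
\end{enumerate}
For $d\ge4$, the map $\chi\mapsto\delta_\chi$ is a Galois equivariant bijection from the characters of height $1$ to the roots of $q_D$.
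\end{enumerate}
\end{facts}

In case (a) the focal subgroup has index $2$ and does not contain $\sigma$. The two characters are interchanged by the $*$-construction of \cite{bp}, which explains the opposite signs.

Let $s=\mathrm{Tr}_{C_G(\sigma)}^G(\sigma b_\sigma)\in Z(WG)$, where $b_\sigma$ now denotes the block idempotent over $W$. Let $\iota$ be a primitive idempotent of $WC_G(\sigma)b_\sigma$. For every irreducible character $\chi$ of $B$ we have
\begin{equation}
\label{eq:gendec}
\chi(\sigma\iota)=\delta_\chi,\qquad\chi(s)=\gamma\,\delta_\chi,\qquad v(\gamma)=v(|G|)-d+1,
\end{equation}
where $\gamma=[G:C_G(\sigma)]\,\varphi(1)$.

The Galois orbits on the roots of $q_D$ have sizes $1,2,4,\dots,2^{d-3}$. A root $\delta\ne0$ is a uniformizer of the ramified extension $F(\delta)$, it is conjugate to $-\delta$, and
\begin{equation}
\label{eq:different}
v(q_D'(\delta))=d-1-2v(\delta).
\end{equation}
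For dihedral or quaternion $D$, this follows by differentiating
$$q_D(X+X^{-1})=(X^{2^{d-2}}-X^{-2^{d-2}})/(X-X^{-1}).$$
For semidihedral $D$, the roots in the largest orbit are multiplied by $\sqrt{-1}$. This does not change the valuations of differences of roots, because roots in different orbits have different valuations.

\subsection{Consequences of tameness}

The block $B$ has tame representation type (see \cite{erd}). By Crawley-Boevey \cite[Thm. D]{cb}, all but finitely many indecomposable $B$-modules $M$ of any given dimension therefore satisfy $\Omega^2M\cong M$. By Ringel \cite{ringel}, the local algebras
\begin{equation}
\label{eq:wild}
k\langle X,Y,Z\rangle/\mathrm{rad}^2\quad\mbox{and}\quad k\langle X,Y\rangle/(X^2,\,aXY+bYX,\,\mathrm{rad}^3),\quad(a,b)\ne(0,0),
\end{equation}
are wild. Let $V$ be a stable brick in $B$.

\begin{lem}
\label{lem:full}
Let $\Lambda$ be a finite dimensional local $k$-algebra, and let $M$ be a $B$-$\Lambda$-bimodule which is free over $\Lambda$, with $M\otimes_\Lambda k=V$. Suppose $\Ext^1_\Lambda(k,k)\to\Ext^1(V,V)$ is injective. Then $M\otimes_\Lambda-$ is a full functor to the stable category of $B$. It takes distinct non-projective indecomposable modules to distinct indecomposable objects. Moreover $M$ is stably zero or indecomposable, and $\Lambda$ is not wild.
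\end{lem}

\begin{proof}
Induction on the lengths of two $\Lambda$-modules, using the four lemma, shows simultaneously that the functor is surjective on homomorphisms and injective on $\Ext^1$. So it kills no non-projective module. A full functor takes an indecomposable module to an object which is zero or indecomposable, and it reflects isomorphisms between the indecomposable modules it does not kill. If $\Lambda$ were wild, we would obtain a two-parameter family of pairwise non-isomorphic $B$-modules, each indecomposable up to projective summands. This is impossible for a tame algebra.
\end{proof}

For $\xi\in\Ext^1(V,V)$, let $V_\xi$ be the middle term of the corresponding extension.

\begin{lem}
\label{lem:tangent}
We have $r\le2$. If $r=2$, then
\begin{enumerate}
\item[i.] there is $\xi\ne0$ such that $V_\xi$ is stably indecomposable and $\Omega^2V_\xi\cong V_\xi$;
\item[ii.] if the elements of $\Ext^1(V,V)$ commute, then $\xi^2\ne0$ for all $\xi\ne0$.
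\end{enumerate}
\end{lem}

\begin{proof}
Any $n$ linearly independent classes define a bimodule as in Lemma \ref{lem:full} for $\Lambda=k\langle X_1,\dots,X_n\rangle/\mathrm{rad}^2$. Hence $r\le2$. If $r=2$, the $V_\xi$ with $\xi\in\mathbb{P}^1$ are distinct indecomposable objects, and (i) follows from Crawley-Boevey's theorem.

Suppose $\xi,\eta$ is a basis with $\xi^2=0$ and $\xi\eta+\eta\xi=0$. Represent these classes by cocycles, and let $\rho$ be the representation on $V$. The two equations say that there are cochains $a,b$ such that $\rho+X\eta+Y\xi+XYa+Y^2b$ is a representation over $k[X,Y]/(X^2,\mathrm{rad}^3)$. This algebra occurs in (\ref{eq:wild}), which contradicts Lemma \ref{lem:full}.
\end{proof}

We also need two formal observations.

\begin{lem}
\label{lem:formal}
\begin{enumerate}
\item[i.] Let $M,N$ be stable bricks with $\sHom(M,N)=0=\sHom(N,M)$. Non-split extensions of $M$ by $N$ have stable endomorphism ring $k$, and non-proportional classes have non-isomorphic middle terms.
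\item[ii.] Let $\Phi$ be a functor between stable module categories which is left and right adjoint to $\Psi$. Suppose $\sEnd(X)\to\sEnd(\Phi X)$ is surjective. If $X$ is a summand of $\Psi M$, then $\Phi X$ is a summand of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), a stable map between the middle terms of $\xi$ and $\xi'$ induces scalars $a$ on $N$ and $b$ on $M$ with $a\xi=b\xi'$. If $a=0$, the map factors through $M$, and so it is zero because $\xi'$ is not split. Both claims follow.

In (ii), the maps $X\to\Psi M\to X$ with composite $1$ have adjoints $\Phi X\to M\to\Phi X$. The composite of the latter is $\Phi(h)$ for some $h$. By naturality, $h$ followed by the adjunction maps $X\to\Psi\Phi X\to X$ is the identity. Hence $h$ is invertible.
\end{proof}

\subsection{Centralizers of involutions}

For support varieties we refer to \cite[Vol. II, Ch. 5]{ben}. Let $u\in G$ be an involution, and let $C=C_G(u)$. Let $\cC_u$ be the stable category of $kC$-modules supported on the line coming from $\langle u\rangle$.

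\begin{lem}
\label{lem:invol}
\begin{enumerate}
\item[i.] Induction to $G$ is fully faithful on $\cC_u$. It takes an indecomposable object in a block $b$ to an object in $b^G$.
\item[ii.] Suppose $D$ is dihedral or semidihedral and $b_z$ is nilpotent. Then every periodic stable brick in $B$ is projective on all subgroups of order $2$. The same holds in blocks with Klein four defect groups.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X,X'\in\cC_u$ and $g\notin C$. On $C\cap{}^gC$, the modules $X$ and ${}^gX'$ are projective or supported on the lines of the distinct central involutions $u$ and ${}^gu$. So there are no stable maps between them, and Mackey's formula gives full faithfulness. The vertices of indecomposable objects of $\cC_u$ contain $u$. The statement on blocks therefore follows from Nagao's theorem.

Suppose a periodic stable brick $V$ is not projective on $\langle u\rangle$. The support of its restriction to $C$ is a finite union of lines, so this restriction has an indecomposable summand $X\in\cC_u$. By Lemma \ref{lem:formal}(ii), $V\cong\Ind_C^GX$. Thus $X$ is a periodic stable brick in a block $b$ with $b^G=B$. Under our hypotheses, $b$ is nilpotent, and its defect group $P$ is isomorphic to $D$ or to a Klein four group. By Puig \cite{puig}, $b$ is Morita equivalent to $kP$. By Carlson \cite{carlson}, stable bricks for $kP$ are endo-trivial. These are not periodic, since $P$ has rank $2$. This is a contradiction.
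\end{proof}

\section{Klein four subgroups and Ext groups}
\label{s:ext}

\subsection{Stable cohomology classes}

Let $i\in(WG)^D$ be a source idempotent for our Brauer pair, and let $A=iWGi$ (see \cite{thev}). The functor $M\mapsto iM$ is a Morita equivalence between the block over $W$ and $A$. A $B$-module $M$ is projective if $iM$ is projective over $kD$.

We use two results of Linckelmann \cite[Thm. 5.6]{linck}. First, $\mathrm{Tr}_D^G(i)$ is a unit in the center of the block. Second, the ring of $\cF$-stable elements of $\HH^*(D,k)$ embeds in the Hochschild cohomology of $B$. A stable class $\theta$ thus gives central classes $\theta_M\in\tExt^*(M,M)$, natural in $M$, which restrict to $\theta\otimes\mathrm{id}$ on the $kD$-module $iM$.

The first result shows that $\chi(i)$ is odd if $\chi$ has height $0$. Also, Proposition \ref{prop:lifts}(i) applied to $\mathrm{Tr}_D^G(i)$ shows for a stable brick $V$ that
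\begin{equation}
\label{eq:odd}
\hgt(V)=0\quad\mbox{if $\cL\ne\emptyset$ and $\dim iV$ is odd.}
\end{equation}

For a Klein four group $E$, write $\HH^*(E,k)=k[x,y]$ as in \S\ref{s:back}. Let $\psi$ be a faithful irreducible character of $D$. Let $\zeta\in\HH^4(D,\mathbb{F}_2)$ be the reduction of the second Chern class of $\psi+(\det\psi)^{-1}$. It restricts to $(xy)^2$ on each Klein four subgroup, and it is non-zero on each subgroup of order $2$. Since $\HH^4(Q_8,\mathbb{F}_2)=\mathbb{F}_2$, it is stable by Facts \ref{facts:tame}(i). If $D$ is dihedral, the class $\zeta'\in\HH^2(D,\mathbb{F}_2)$ of its quaternion double cover restricts to $xy$ on each Klein four subgroup. So $\zeta'$ is stable as well.

\subsection{Modules in the tubes attached to Klein four subgroups}

Let $E\le D$ be a Klein four group. The associated block of $kC_G(E)$ has defect group $E$, so it is a matrix algebra over $kE$. Hence $A^E$ has, up to conjugacy, one primitive idempotent $j$ with $\mathrm{Br}_E(j)\ne0$. There is thus an integer $m$ such that, as $kE$-modules,
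\begin{equation}
\label{eq:mult}
iM\cong(jM)^m\oplus(\mbox{modules induced from proper subgroups})
\end{equation}
for all $B$-modules $M$. Since $\dim iM$ is odd for some $M$, the integer $m$ is odd. Therefore $\dim iM\equiv\dim jM\pmod2$ for all $M$.

As a $WE$-$WE$-bimodule, $jAj$ is a direct sum of bimodules $W[EgE]$. For $g\in N_G(E)$, the space $\mathrm{Br}_E(j)\,kC_G(E)g\,\mathrm{Br}_E(j)$ has dimension $4$ if $g$ induces an element of $\mathrm{Aut}_\cF(E)$, and is zero otherwise. So the summands with $g\in N_G(E)$ are the twists of $WE$ by the elements $\phi\in\mathrm{Aut}_\cF(E)$, each occurring once. If $g$ induces $\phi$, then ${}^gj$ is conjugate to $j$ in $(WG)^E$. Hence some unit $u_\phi$ of $jAj$ induces $\phi$, and $WEu_\phi$ is the corresponding summand. If $\phi$ has order $3$, then $u_\phi^3$ lies in the local ring $(jAj)^E$. Dividing $u_\phi$ by a cube root in $W[u_\phi^3]$, we may assume $u_\phi^3=j$.

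Let $\lambda\in\mathbb{P}^1=\mathrm{Proj}\,\HH^*(E,k)$ be a point which is not defined over $\mathbb{F}_2$. Its stabilizer $\Gamma$ in $\mathrm{Aut}_\cF(E)$ has order $1$ or $3$. Put $H=E\rtimes\Gamma$. We have obtained an algebra embedding $WH\to jAj$ which splits as a map of $WE$-$WE$-bimodules. Define
$$\Psi M=jM,\qquad\Phi X=WGj\otimes_{WH}X.$$
These functors preserve projective modules and take lifts to lifts. They are adjoint on both sides, since the algebras involved are symmetric. Let $\cC_\lambda$ be the stable category of $kH$-modules supported at $\lambda$.

\begin{lem}
\label{lem:tube}
Let $X\in\cC_\lambda$. Then $\Psi\Phi X$ is the direct sum of $X$ and a module whose support avoids $\lambda$. The functor $\Phi$ is fully faithful on $\cC_\lambda$. If $X$ is a summand of $\Psi M$, then $\Phi X$ is a summand of $M$.
\end{lem}

\begin{proof}
Over $E$, the cokernel of $X\to\Psi\Phi X$ is a summand of $(jAj/WH)\otimes_{WE}X$. Since $X$ is projective on proper subgroups of $E$, the latter is a sum of projective modules and of twists of $X$ by automorphisms which move $\lambda$. This gives the first claim. The others follow by adjunction and by Lemma \ref{lem:formal}(ii).
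\end{proof}

Until \S\ref{s:large} we take $\lambda$ to be the point $\omega$ given by $y=0$, so that $|\Gamma|=e(E)$. We let $E$ run over representatives of the classes of Klein four subgroups of $D$, and we add a subscript $E$ when necessary. Put $\cT_E=\Phi_E(\cC_\omega)$. If $E'\neq E$, then $E$ and $E'$ are not fused, and the argument above shows that $\Psi_{E'}$ vanishes on $\cT_E$.

\begin{lem}
\label{lem:torsion}
Let $\theta\in\{\zeta,\zeta'\}$. If $Z$ is indecomposable and non-projective, and $\theta_Z$ is nilpotent, then $Z\in\cT_E$ for some $E$.
\end{lem}

\begin{proof}
The module $iZ$ is projective on all subgroups of order $2$ of $D$. By Chouinard's theorem and (\ref{eq:mult}), some $\Psi_EZ$ is not projective. Its support lies in the zero set $\{\omega,\overline\omega\}$ of $xy$. It contains both points, since it is stable under $\mathrm{Aut}_\cF(E)$. Now apply Lemma \ref{lem:tube}.
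\end{proof}

Let $M$ be an indecomposable object which lies in no $\cT_E$. By Lemma \ref{lem:tube}, $\Psi M$ has no summand in $\cC_\omega$. By Facts \ref{facts:klein}, it is a sum of syzygies of one-dimensional modules and of modules whose support avoids $\omega$. The class $x$ acts invertibly on the modules $T_n$ of \S\ref{s:back}. So there is a $k\Gamma$-module $M_E$ with $\Psi M\otimes T_n\cong M_E\otimes T_n$ and
\begin{equation}
\label{eq:local}
\tExt^*(M,\Phi T_n)\cong\left(k[x^{\pm1},y]/(y^n)\otimes M_E^*\right)^\Gamma
\end{equation}
as modules over $\HH^*(H,k)$. Here $\dim M_E$ is the number of non-periodic summands of $\Psi M$, so that $\dim M_E\equiv\dim iM\pmod2$. The multiplicities of the characters of $\Gamma$ in $M_E$ are the numbers
$$\rho_l=\dim\tExt^l(M,\Phi T_1),\qquad l\in\Z/e(E).$$

\subsection{The four types of stable bricks}

\begin{prop}
\label{prop:types}
Every stable brick $V$ in $B$ is of one of the following types.
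\begin{enumerate}
\item[I.] $V\in\cT_E$ for some $E$, and $R\cong k$.
\item[II.] $\zeta_V$ is invertible, and $I$ is generated by $r$ elements.
\item[III.] $\dim V_E=1$ for all $E$, $\dim iV$ is odd, and $I$ is generated by $r$ elements.
\item[IV.] $r=1$, and $V_E\ne0$ for just one $E$. For this $E$ we have $e(E)=3$ and $(\rho_0,\rho_1,\rho_2)=(1,1,0)$ up to rotation. Both $\Ext^1(V,V)$ and $\Ext^2(V,V)$ act faithfully on $\tExt^*(V,\Phi T_2)$.
\end{enumerate}
Periodic stable bricks are of type $\mathrm{I}$ or $\mathrm{II}$, and only type $\mathrm{II}$ occurs if $D$ is quaternion. In type $\mathrm{III}$, we have $r\le1$ if some $e(E)$ equals $3$.
\end{prop}

\begin{proof}
Suppose $V=\Phi X$ with $X\in\cC_\omega$. By Facts \ref{facts:klein}(iii), $r=0$ and $X$ has no lift over $W/4$. Obstruction classes are additive, so $\Psi V$ has no such lift, and neither has $V$. Thus $R\cong k$. If $\zeta_V$ is invertible, then $\Ext^2(V,V)\cong\tExt^{-2}(V,V)$ has dimension $r$, and (\ref{eq:obs}) applies. Assume from now on that we are in neither of these cases.

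\smallskip\noindent\textit{Step 1: Dimensions.}
Let $\theta\in\{\zeta,\zeta'\}$ have degree $2n$, and let $Z$ be the cone of $\theta_V:\Omega^{2n}V\to V$. Then $\theta_Z^2=0$, so Lemmas \ref{lem:tube} and \ref{lem:torsion} give
$$Z\cong\bigoplus_E\Phi_E(V_E\otimes T_n).$$
Taking $\theta=\zeta$, we see that some $V_E$ is non-zero. So $D$ is not quaternion and $V$ is not periodic. Put
$$\nu_l=\sum_E\ \sum_{h\in\Z/e(E)}\rho_h\,\rho_{h+l},$$
and note that $\nu_2=\nu_{-1}=\nu_1$. By (\ref{eq:local}), $\dim\tExt^l(V,Z)=\sum_{b=0}^{n-1}\nu_{l-2b}$.

Let $\mu_l$ be the dimension of the cokernel of $\theta:\tExt^{l-2n}(V,V)\to\tExt^l(V,V)$. This is also the rank of $\tExt^l(V,V)\to\tExt^l(V,Z)$. We have $\mu_0=1$ because $\theta_V$ is not invertible. The long exact sequence and Tate duality give
$$\dim\tExt^l(V,Z)=\mu_l+\mu_{2n-2-l}.$$
For $\theta=\zeta'$ and $l=0$, this says $\nu_0=2$. For $\theta=\zeta$ and $l=1,2$, it says $\mu_1=\nu_1$ and $\mu_2=\nu_0+\nu_1-1$. By duality, the map $\zeta:\tExt^{-2}(V,V)\to\Ext^2(V,V)$ has rank $r-\mu_1$. Therefore
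\begin{equation}
\label{eq:euler}
\nu_1\le r,\qquad\dim\Ext^2(V,V)=r+\nu_0-1,\qquad\nu_0=2\mbox{ if $D$ is dihedral.}
\end{equation}

\smallskip\noindent\textit{Step 2: The modules $V_E$.}
Suppose $V_E\ne0$. If $e(E)=1$, then $\rho_0^2\le\nu_1\le r\le2$, so $\dim V_E=1$. Let $e(E)=3$, and put $T=\Phi T_1$.

Suppose $r=2$, and take $V_\xi$ as in Lemma \ref{lem:tangent}(i). It does not lie in $\cT_E$, whose indecomposable objects have period $3$. Since it is periodic, $\tExt^*(V_\xi,T)=0$. So $\xi$ acts invertibly on $\tExt^*(V,T)$. This gives $\rho_0=\rho_1=\rho_2$ and $\nu_1\ge3$, contradicting (\ref{eq:euler}). Hence $\nu_1\le r\le1$. Up to rotation, the multiplicities are therefore $(1,1,0)$ or $(0,\rho,0)$.

In the second case, replace $T$ by a syzygy so that $\tExt^l(V,T)\ne0$ only for $l\equiv1\pmod3$. By duality, there are no stable maps between $V$ and $T$ in either direction. Let $N$ be a non-split extension of $V$ by $T$. The long exact sequence and Facts \ref{facts:klein}(iii) give $\tExt^0(N,T)=0$ and $\tExt^2(N,T)=k$. Hence $\Omega^2N\not\cong N$. If $\rho\ge2$, Lemma \ref{lem:formal}(i) provides infinitely many such indecomposable objects $N$, contrary to Crawley-Boevey's theorem. So $\rho=1$.

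\smallskip\noindent\textit{Step 3: Conclusion.}
Suppose $(1,1,0)$ occurs. By (\ref{eq:euler}), no other $V_{E'}$ is non-zero. For $\theta=\zeta$ we get $\mu_1=1=r$ and $\mu_2=2=\dim\Ext^2(V,V)$. So $\Ext^l(V,V)$ embeds in $\Ext^l(V,Z)$ for $l=1,2$. Since $Z$ is a sum of syzygies of $\Phi T_2$, the module $V$ is of type IV.

Otherwise, (\ref{eq:euler}) shows that $\dim V_E=1$ for all $E$, so $\dim iV$ is odd. If $D$ is semidihedral, then $\dim\Ext^2(V,V)=r$ and we are done. If $D$ is dihedral, this dimension is $r+1$. Consider the map $\Ext^2(V,V)\to\HH^2(E,k)$ given by $\Psi$ followed by the trace. It sends $\zeta'_V$ to $xy$. It sends an obstruction class to the obstruction for lifting a determinant character of the abelian group $E$, which is represented by a symmetric cocycle. The class $xy$ belongs to the non-abelian extension $Q_8$, so it has no such representative. Thus (\ref{eq:obs}) is not surjective, and $I$ is generated by $r$ elements.
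\end{proof}

\section{Universal deformation rings}
\label{s:udr}

In \S\S\ref{ss:coord}--\ref{ss:four}, we assume that $B$ is not nilpotent and that $V$ is a stable brick in $B$.

\subsection{A coordinate on the deformation ring}
\label{ss:coord}

Suppose $|\cL|\ge2$. The set $\cX$ of Proposition \ref{prop:lifts}(iii) falls under case (a) or case (b) of Facts \ref{facts:tame}(iii). Define
$$\tau=\epsilon\,(\tr_U(\sigma\iota)-\Theta(\sigma\iota))\in R.$$
This element is integral over $W$, as is the trace of any matrix of finite order. By (\ref{eq:gendec}), its value at the point with character $\Theta+\epsilon\chi$ is $\delta_\chi$. A point of $\cL$ is determined by its character, so this point is defined over $F(\delta_\chi)$. It therefore maps $R$ onto the ring of integers $W[\delta_\chi]$.

\begin{lem}
\label{lem:r}
We always have $r\le1$.
\end{lem}

\begin{proof}
Suppose $r=2$, so that $V$ is of type II or III. We claim that the elements of $\Ext^1(V,V)$ commute. In type II, the trilinear form $\tr(\zeta_V^{-1}abc)$ on $\Ext^1(V,V)$ is cyclically invariant. On a space of dimension $2$, such a form is symmetric, and the claim follows by Tate duality.

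In type III, all $e(E)$ equal $1$. As $B$ is not nilpotent, $D$ is semidihedral. The class $\theta\in\HH^1(D,\mathbb{F}_2)$ whose kernel is the quaternion maximal subgroup is then stable. Since $\dim iV$ is odd, $\theta_V$ is a non-zero central element of degree $1$. This proves the claim.

By Lemma \ref{lem:tangent}(ii), $R$ does not map onto $k[t]/(t^3)$. So the quadratic parts of the two generators of $I$ modulo $2$ have no common non-trivial zero. It follows that $R/2R$ has length $4$, and that $2$ and the two generators form a regular sequence. Thus $R$ is free of rank $4$ over $W$, and $|\cL|=4$. We are in case (b), and $\cX$ is a single Galois orbit. Hence $R\cong W[\delta_\chi]$, which contradicts $r=2$.
\end{proof}

\begin{prop}
\label{prop:coord}
Suppose $|\cL|\ge2$. Then $R=W[\tau]$ is finite over $W$, and $\hgt(V)\le1$. In case $(b)$ we have $\hgt(V)=1$.
\end{prop}

\begin{proof}
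Choose $\chi,\chi'\in\cX$ with $\delta_\chi=\delta\ne0$ and $\delta_{\chi'}=-\delta$. Let $L,L'$ be the corresponding lifts. In case (a), the image of the local ring $R$ in $W\times W$ is $W[\tau]/(\tau^2-1)$. In case (b), $R$ maps onto the ramified ring $W[\delta]$. In both cases, $\tau$ minus a constant is non-zero in the cotangent space of $R/2R$. Since $r=1$ and $\tau$ is integral, we get $R=W[\tau]$.

The central element $s$ of (\ref{eq:gendec}) acts stably on $U$ as $w(\tau)$ for some $w\in W[t]$. Put $w_1=w(\delta)$ and $w_2=w(-\delta)$. Applying Proposition \ref{prop:lifts}(i) to $L$ and $L'$ and subtracting, we find
$$2\epsilon\gamma\delta\equiv(w_1-w_2)\dim V\pmod{|G|}.$$
Since $v(2\delta)<d-1$, the left side has valuation less than $v(|G|)$. Hence
$$\hgt(V)+v\left(\frac{w_1-w_2}{2\delta}\right)=1.$$
The quotient is integral, so $\hgt(V)\le1$.

Suppose $\hgt(V)=0$ in case (b). Then the quotient is not a unit, so the linear coefficient of $w$ is even. Since $v(\delta)\le1/2$, we get $w_1,w_2\in W+\delta^2\cO$. The element $s$ acts on $\chi$ and $\chi'$ by scalars $\pi$ and $-\pi$, where $v(\pi)=v(\delta)$. It follows that $\pi-w_1$ and $\pi-w_2$ have valuation at most $v(\delta)$. Put
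$$P(t)=(t+\pi)(t-w_1)(t-w_2).$$
Then $P(s)$ acts stably as zero on $L$ and $L'$. So $|G|$ divides $(\chi_L-\chi_{L'})(P(s))=\epsilon\chi(1)P(\pi)$. But this number has valuation at most $v(|G|)-d+2+3v(\delta)$, which is less than $v(|G|)$ because $d\ge4$.
\end{proof}

\subsection{Periodic modules}

\begin{prop}
\label{prop:herbrand}
Suppose $V$ is of type $\mathrm{II}$, $|\cL|\ge2$, and we are in case $(b)$. Then $R\cong W[[t]]/(q_D)$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:types} and \ref{prop:coord}, $R=W[[t]]/(f)$ with $f=\prod_{\chi\in\cX}(t-\delta_\chi)$. We must show that this divisor of $q_D$ equals $q_D$.

The minimal resolution $P_\bullet$ of $V$ has period dividing $4$. Since the Cartan matrix is non-singular, $P_0\oplus P_2\cong P_1\oplus P_3$ as $kG$-modules. For $L\in\cL$, the lift $\Omega^4L$ of $V$ thus has the same character as $L$. So $\Omega^4L\cong L$ by Proposition \ref{prop:lifts}(ii). For $L,L'\in\cL$ and an $\cO G$-module $N$, put $M=\Hom_\cO(L,L')$ and
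$$h(N)=\sum_{n=0}^3(-1)^n\,\mathrm{length}\ \tH^n(G,M\otimes N),$$
where $\cO/2$ is given length $1$. By periodicity, $h$ is additive on short exact sequences. For a $kG$-module $N$, it is a multiple of $\sum_{n=0}^3(-1)^n\dim\Hom_{kG}(P_n,V\otimes N)=0$. So $h$ vanishes on modules of finite length, and on lattices it depends only on the character.

Define a class function $\kappa$ by $\kappa(g)=0$ if $g$ has odd order, and $\kappa(g)=2(l+1)$ if the $2$-part of $g$ has order $2^l>1$. For a cyclic group $C$ and an $\cO C$-lattice $M'$, we claim that
$$2\left(\mathrm{length}\ \tH^0(C,M')-\mathrm{length}\ \tH^1(C,M')\right)=\langle\kappa\chi_{M'},1\rangle_C.$$
By Herbrand's lemma, it suffices to check this for linear characters, and we may assume $|C|=2^n>1$. Both sides equal $2n$ for the trivial character, and both equal $-2^{2-l}$ for a character of order $2^l>1$. This proves the claim. By Artin's theorem, the trivial character of $G$ is a rational combination of characters $\Ind_C^G1$ with $C$ cyclic. Shapiro's lemma now gives
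$$h(L,L'):=h(\cO)=\langle\kappa\chi_{L'},\chi_L\rangle.$$

Take $L,L'$ and $\delta$ as in the proof of Proposition \ref{prop:coord}. All terms of $K(L,L)$ and $K(L,L')$ have rank one, and the cohomology is torsion. So the differentials are alternately zero and non-zero.

In $K(L,L)$ we have $\partial^0=0$. The length of $\tH^0$ is $d-\hgt(V)=d-1$. By Lemma \ref{lem:complex}(ii), applied with $J=\cO/2^n$ for large $n$, the length of $\tH^2$ is $v(\partial^1)=v(f'(\delta))$. The same values hold for the conjugate lift $L'$.

In $K(L,L')$, Lemma \ref{lem:complex}(i) gives $v(\partial^0)=v(2\delta)$. So the even cohomology vanishes, and $\tH^1$ has length $v(2\delta)$. The group $\tH^3\cong\tH^{-1}$ has the same length, because it is dual to $\tH^1$ of $K(L',L)$. For $\vartheta=\chi-\chi'$ we obtain
\begin{equation}
\label{eq:herbrand}
\langle\kappa\vartheta,\vartheta\rangle=2(d-1)+2v(f'(\delta))+4v(2\delta).
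\end{equation}

Write $\delta=\psi(\sigma)$ for an irreducible character $\psi$ of $D$. For odd $l$, the generalized decomposition number of $\vartheta$ at $(\sigma^l,b_\sigma)$ is the Galois conjugate $2\psi(\sigma^l)$ of $2\delta$. These subsections are conjugate in pairs and have Cartan invariant $2^{d-1}$. Together they contribute
$$2^{-d}\sum_{l\in(\Z/2^{d-1})^*}|2\psi(\sigma^l)|^2=2$$
to $\langle\vartheta,\vartheta\rangle=2$. Hence $\vartheta$ vanishes unless the $2$-part of its argument has order $2^{d-1}$, and $\langle\kappa\vartheta,\vartheta\rangle=4d$. By (\ref{eq:herbrand}) and (\ref{eq:different}), $v(f'(\delta))=v(q_D'(\delta))$. All roots of $q_D$ have positive valuation, so $f=q_D$.
\end{proof}

\subsection{Modules whose deformation rings are not complete intersections}
\label{ss:four}

\begin{prop}
\label{prop:four}
Suppose $V$ is of type $\mathrm{IV}$. Then $I=f\m=(tf,2f)$ for some non-zero $f\in\m$. If $R$ is finite over $W$, then we can choose $t$ so that $f=t$ or $f=q_D$.
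\end{prop}

\begin{proof}
Replacing $V$ by a syzygy, we may assume $(\rho_0,\rho_1,\rho_2)=(1,1,0)$. By (\ref{eq:local}), $N^*=\tExt^*(V,\Phi T_2)$ is free over $k[x^{\pm3},xy]/((xy)^2)$ on two generators $g,g'$ of degrees $3,4$. So we have the bases
$$N^3:\ g,\ x^{-3}(xy)g';\qquad N^4:\ g';\qquad N^5:\ xyg;\qquad N^6:\ x^3g,\ xyg'.$$

Let $\xi$ span $\Ext^1(V,V)$, and write $g\xi=bg'$ with $b\in k$. We claim that $b\ne0$. Otherwise $\xi$ kills $\tExt^*(V,\Phi T_1)$, so $\tExt^*(V_\xi,\Phi T_1)$ has total dimension $4$ in three consecutive degrees. The object $V_\xi$ is indecomposable by Lemma \ref{lem:full}, and it lies in no $\cT_{E'}$ by Facts \ref{facts:klein}(iii). By (\ref{eq:local}), $\tExt^*(V_\xi,\Phi T_2)$ then has total dimension $8$ in three consecutive degrees. This means that $\xi$ kills $N^*$, contrary to Proposition \ref{prop:types}.

Let $Y$ be the image under $\Phi$ of a lattice lifting $T_2$. In degrees $3$ to $6$, the complex $K(U,R\otimes Y)$ has the form
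$$R^2\xrightarrow{\ u'\ }R\xrightarrow{\ f\ }R\xrightarrow{\ u\ }R^2.$$
Lift the entries of these maps to $\m$, keeping the same names. Multiplication by $\Ext^2(V,V)$ kills $N^5$, since it maps $xyg$ into $xyN^5=0$. By periodicity, $\Ext^2(V,V)$ therefore acts faithfully on $N^3\oplus N^4$. By Lemma \ref{lem:complex}(iii) and (\ref{eq:obs}), no non-zero linear form on $I/\m I$ kills all entries of $fu'$ and $uf$. So these entries generate $I$. In particular, $I\subseteq f\m\subseteq\m^2$.

We can now specialize to $k[t]/(t^2)$ and to $W/4$. Over $k[t]/(t^2)$, the differential is $t\xi$, so $u(xyg)=bt\cdot xyg'$. Over $W/4$, the differential is $2$ times a Bockstein operator $\partial$, which satisfies
$$\partial(xyg)=(x^3+y^3)g+xy\,\partial g\equiv x^3g\pmod{k\,xyg'}.$$
So the entries of $u$ are congruent to $2$ and $bt+2b'$ modulo $\m^2$, for some $b'$. They generate $\m$, and hence $I=f\m$. We have $f\ne0$ by Proposition \ref{prop:lifts}(iv).

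Suppose $R$ is finite over $W$. We may take $f$ to be a distinguished polynomial of degree $n=|\cL|\ge1$. If $n=1$, a change of variable gives $f=t$. Let $n\ge2$. Put $\overline R=R/2R=k[t]/(t^{n+1})$ and $\overline U=U/2U$. Since $\overline R$ is a Frobenius algebra, $K(\overline U,\overline R\otimes M)$ computes $\tExt^*_{kG}(\overline U,M)$ for every $kG$-module $M$.

For $M=\Phi T_2$, the kernel of $u$ and the image of $f$ are both $t^n\overline R$. So $\tExt^5(\overline U,\Phi T_2)=0$. For $M=\Phi T_1$, the complex is $0\to\overline R\to\overline R$ in degrees $2$ to $4$, and the last map is not invertible. So $\tExt^3(\overline U,\Phi T_1)\ne0$. These two statements are incompatible with (\ref{eq:local}). As $\overline U$ is stably indecomposable by Lemma \ref{lem:full}, it lies in $\cT_E$.

Thus $\Omega^3\overline U\cong\overline U$, and the $2$-part of $|G|$ divides $2\dim\overline U=2(n+1)\dim V$. By Proposition \ref{prop:coord}, $\hgt(V)\le1$, so $2^{d-2}$ divides $n+1$. This excludes case (a), where $n=2$. In case (b), it forces $\cX$ to contain all $2^{d-2}-1$ characters of height $1$. Taking $t=\tau$ gives $f=q_D$.
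\end{proof}

\subsection{Proof of parts (i) and (ii) of Theorem \ref{thm:main}}

We may assume that $V$ is indecomposable. If $B$ is nilpotent, its lift to $W$ is Morita equivalent to $WD$ by \cite{puig}, and $V$ corresponds to an endo-trivial module by \cite{carlson}. By \cite[Thm. 1.1]{bcs}, $R\cong W[D/[D,D]]\cong W[\Z/2\times\Z/2]$.

Suppose $B$ is not nilpotent. If $r=0$, then $R$ is $k$ or $W$ by Proposition \ref{prop:types}. Otherwise $r=1$ by Lemma \ref{lem:r}. Then $I=(f)$ in types II and III, and $I=f\m$ in type IV. In all three types $f\ne0$, by Proposition \ref{prop:lifts}(iv).

Suppose $R$ is finite over $W$. Type IV is settled by Proposition \ref{prop:four}. In types II and III, we can take $f$ to be a distinguished polynomial, and $|\cL|=\deg f\ge2$ because $r=1$. In case (a), Proposition \ref{prop:coord} gives $R=W[\tau]/(\tau^2-1)\cong W[\Z/2]$. In case (b) it gives $\hgt(V)=1$. Then $V$ is of type II by (\ref{eq:odd}), and Proposition \ref{prop:herbrand} applies.

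The class sum of $\sigma$ in $WD$ acts as $2$ on the trivial module and as $\psi(\sigma)$ on each $\psi$ of degree $2$. The subalgebra it generates therefore maps onto $W[t]/((t-2)q_D)$. This ring maps onto $W[[t]]/(q_D)$ and onto $W[[t]]/(tq_D,2q_D)$. The other five rings in (i) are quotients of $W[D/[D,D]]$.

Suppose $R$ is not finite over $W$. Then $|\cL|\le1$ by Proposition \ref{prop:coord}. By Weierstrass preparation, $f$ is a unit times $2^cf_0$, where $c\ge1$ and $f_0$ is distinguished of degree $|\cL|$. After a change of variable, $f_0\in\{1,t\}$.

It remains to bound $c$. Consider the two lifts $M_1,M_2$ over $(W/2^c)[[t_1,t_2]]$ given by $t\mapsto t_1$ and $t\mapsto t_2$. In $K(M_1,M_2)$, the map $\partial^0$ is a unit times $t_1-t_2$. This is not a zero divisor, so $\partial^{-1}=0$. Setting $t_1=t_2$ gives $\sEnd(U/2^cU)\cong(W/2^c)[[t]]$. Stable endomorphisms in the block are killed by $|D|$, so $c\le d$. \qed

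\section{Large universal deformation rings}
\label{s:large}

By Facts \ref{facts:tame}(ii), the last statement of Theorem \ref{thm:main} follows from the next two results.

\begin{prop}
If $b_z$ is nilpotent, then case $(ii)$ of Theorem $\ref{thm:main}$ does not occur.
\end{prop}

\begin{proof}
Suppose $R/2R\cong k[[t]]$. Then $B$ is not nilpotent, so $D$ is dihedral or semidihedral. In the variety of $B$-module structures on $k^{\dim V}$, the condition $\dim\sEnd\le1$ is open. This open set contains $V$, and hence it contains the $k((t))$-point given by $U/2U$.

Suppose it consists of finitely many orbits. Then the representation $\rho$ on $U/2U$ is conjugate over $k((t))$ to a representation over $k$. So the cocycle $d\rho/dt$ becomes a coboundary over $k((t))$. But by Lemma \ref{lem:complex}(ii), it generates a free $k[[t]]$-module of rank one in $\HH^1$. This contradiction shows that there are infinitely many stable bricks of bounded dimension. By Crawley-Boevey's theorem, one of them, $V'$, satisfies $\Omega^2V'\cong V'$.

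By Lemma \ref{lem:invol}(ii), $V'$ is projective on all subgroups of order $2$. By Chouinard's theorem and (\ref{eq:mult}), there is a Klein four subgroup $E$ for which the support of $jV'$ contains a point $\lambda$ not defined over $\mathbb{F}_2$. By Lemma \ref{lem:tube}, $V'\cong\Phi X$ for a stable brick $X\in\cC_\lambda$ with $\Omega^2X\cong X$. This contradicts Facts \ref{facts:klein}(iii).
\end{proof}

\begin{prop}
If $b_z$ is not nilpotent, then case $(ii)$ of Theorem $\ref{thm:main}$ occurs.
\end{prop}

\begin{proof}
Here $B$ is not nilpotent, and $D$ is semidihedral or quaternion. Let $C=C_G(z)$. The image $\overline b$ of $b_z$ in $k[C/\langle z\rangle]$ is a block with dihedral or Klein four defect groups and at least two simple modules. It has a module $T$ with $\End(T)=k$ and $\Omega^3T\cong T$. Indeed, using Erdmann's list \cite{erd}, with the notation of \cite[\S4]{gendec}, we can take for $T$
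\begin{itemize}
\item a simple module with uniserial projective cover, for the principal block of $kA_5$ and for $\mathrm{D}(2\mathcal{A})$, $\mathrm{D}(3\mathcal{A})_1$ and $\mathrm{D}(3\mathcal{B})_1$;
\item the uniserial module $(S_0,S_1)$, for $kA_4$ and $\mathrm{D}(3\mathcal{K})$;
\item the uniserial module $(S_1,S_0,S_0)$, for $\mathrm{D}(2\mathcal{B})$.
\end{itemize}
By Lemma \ref{lem:invol}(ii), $T$ is projective on all subgroups of order $2$ of $C/\langle z\rangle$. Every elementary abelian subgroup of $D$ has image of order at most $2$ in $D/\langle z\rangle$. So the inflation of $T$ is a stable brick in $\cC_z$. By Lemma \ref{lem:invol}(i), the non-projective part $V_0$ of $\Ind_C^GT$ is a periodic stable brick in $B$. It is not projective on $\langle z\rangle$, so it is of type II. The relation $\Omega^3T\cong T$ over $C/\langle z\rangle$ gives $v(2\dim T)\ge v(|C|)-1$. Hence $\hgt(V_0)\ge d-2$.

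Assume that case (ii) does not occur. Then every stable brick of type II and of height at least $d-2$ has $r=0$. For otherwise it would have $|\cL|\ge2$. This contradicts Proposition \ref{prop:coord} if $d\ge4$, and Facts \ref{facts:tame}(iii) if $d=3$.

In particular, $R(G,V_0)=W$, and $\tExt^l(V_0,V_0)=0$ for $l\equiv1,2\pmod4$. Consider the Auslander--Reiten triangle
$$\Omega^2V_0\to V_1\to V_0\xrightarrow{\ \eta\ }\Omega V_0.$$
By Lemma \ref{lem:formal}(i), we can take $V_1$ to be a stable brick. It is of type II, and $\dim V_1\equiv2\dim V_0$ modulo the $2$-part of $|G|$. So $\Ext^1(V_1,V_1)=0$, and by duality $\sHom(V_1,\Omega^2V_1)=0$.

The irreducible map $V_0\cong\Omega^4V_0\to\Omega^2V_1$ therefore factors through $\eta$. The map $\eta$ is not split injective, because $\Ext^1(V_0,V_0)=0$. Hence the other factor is split surjective, and $\Omega V_0\cong\Omega^2V_1$. Comparing dimensions, we see that the $2$-part of $|G|$ divides $3\dim V_0$. Since $V_0$ lifts to $W$, this contradicts Proposition \ref{prop:lifts}(i).
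\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:main}$]
The rings in case (ii) are not finite over $W$, which gives the first claim. Each ring in Theorem \ref{thm:main} is either a complete intersection or of the form $W[[t]]/(tf,2f)$ with $0\neq f\in\m$. In the latter case it has dimension $1$, whereas $D$ has class $d-1\ge2$. This case arises only from type IV, which does not occur for quaternion $D$.
\end{proof}

\section{Background: Modules for the Klein four group and for $A_4$}
\label{s:back}

Let $E$ be a Klein four group, let $\alpha,\beta$ be a basis of $\HH^1(E,\mathbb{F}_2)$, and let $\varpi\in k$ be a primitive cube root of unity. Put $x=\alpha+\varpi\beta$ and $y=\alpha+\varpi^2\beta$. Then $\HH^*(E,k)=k[x,y]$, and $xy=\alpha^2+\alpha\beta+\beta^2$ is the class of $Q_8$. The $k$-linear Bockstein operator of $W/4$ sends $x$ to $y^2$ and $y$ to $x^2$. Hence it sends $xy$ to $x^3+y^3$.

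The three points of $\mathbb{P}^1=\mathrm{Proj}\,k[x,y]$ defined over $\mathbb{F}_2$ correspond to the subgroups of order $2$. The points $\omega$ and $\overline\omega$, given by $y=0$ and $x=0$, are fixed by the automorphisms of order $3$ and interchanged by those of order $2$. The group $\mathrm{Aut}(E)$ acts freely on the remaining points.

Let $\Gamma\le\mathrm{Aut}(E)$ have order $1$ or $3$, and let $H=E\rtimes\Gamma$. Let $\lambda$ be a point fixed by $\Gamma$ and not defined over $\mathbb{F}_2$. The following facts come from the classification of the indecomposable $kH$-modules (see \cite[Vol. I, \S4.3]{ben}, \cite{erd} and \cite{klein}).

\begin{facts}
\label{facts:klein}
\begin{enumerate}
\item[i.] The non-projective, non-periodic indecomposable $kH$-modules are the modules $\Omega^lS$, with $l\in\Z$ and $S$ one-dimensional. They have odd dimension, and all other indecomposable modules have even dimension. A periodic module is the direct sum of a module in $\cC_\lambda$ and a module whose support avoids $\lambda$.
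\item[ii.] The class $y^n$ defines a map $\Omega^nS\to k$ for a suitable one-dimensional module $S$. Let $T_n$ be its cone. Then $x$ acts invertibly on $T_n$, and $\tH^*(E,T_n)=k[x^{\pm1},y]/(y^n)$. The indecomposable objects of $\cC_\omega$ are the syzygies of the $T_n$, and they have $\Omega$-period $|\Gamma|$. The module $T_2$ lifts to $W$, because $y^2$ lifts to an eigenvector for $\Gamma$ in $\HH^2(E,W)$.
\item[iii.] If $\Gamma=1$, then $\cC_\lambda$ contains no stable brick. Let $|\Gamma|=3$; by symmetry we may take $\lambda=\omega$. The stable bricks in $\cC_\omega$ are the syzygies of $T_1$, and they have no lift over $W/4$ (see \cite[Prop. 3.4]{klein}). The group $\tExt^l(T_1,T_1)$ is $0$ for $l\equiv1\pmod3$, and it is $k$ otherwise. For every $n$, $\tExt^*(T_n,T_1)$ has total dimension $2$ in any three consecutive degrees.
\end{enumerate}
\end{facts}

\end{document}
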